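\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}

\title{Wasserstein variation in a deformation model:\\
an elementary proof of the central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the central limit theorem of del Barrio, Lescornel and
Loubes for the minimal Wasserstein variation of warped distributions. Written in
terms of distribution functions, the criterion is a sum of i.i.d.\ terms plus a
nonnegative remainder. Monotonicity and the variance of a binomial law control
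this remainder for all deformations at once. The quantile process is not used,
and no assumption on densities is needed.
\end{abstract}

\section{Introduction}

Samples that describe one phenomenon are often recorded on different scales, and
have to be aligned before they can be compared or averaged. For real data this
leads to the model
\[
X_{i,j}=(\varphi_j^\star)^{-1}(\varepsilon_{i,j}),\qquad 1\le i\le n,\quad 1\le j\le J,
\]
with i.i.d.\ variables $\varepsilon_{i,j}$ and increasing maps $\varphi_j^\star$
from a prescribed class. Wasserstein methods for such questions go back to
\citet{MC} and \citet{FM}. \citet{BLL} measure the fit of the model by the
smallest spread of the warped samples around their barycenter, in the sense of
\citet{AC}. Their Theorem 3.1 gives the limit law of this statistic over a
nonparametric class of deformations.

Their proof, like that of the later version \citep{BGLL}, rests on the weighted
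strong approximation of the quantile process by Brownian bridges \citep{CH}. It
also needs a rate for $W_2$ between a law and its empirical version, a lemma on
extreme quantiles, a Taylor expansion of the deformations at random points, and
a Skorokhod representation. Other techniques have since appeared for related
problems. The Efron--Stein method treats one transport cost centered at its
expectation, and leaves the bias to a separate argument under conditions on the
density; see the survey \citet{Survey}. \citet{HMWM} treat infima over families
of costs on compact spaces. \citet{BK1} obtain weak convergence of the quantile
process in $L^1$ by Hadamard differentiation, when the quantile function is
locally absolutely continuous.

The proof given here uses none of these tools. It starts from a known formula
for $W_2^2$ as a double integral of positive parts of differences of
distribution functions (\citealp[Lemma B.3]{JR}; \citealp[Section 2]{BL}).
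Linearizing the positive part leaves a remainder whose integrand does not
involve the deformation. The main point is a monotonicity bound,
\eqref{eq:key} below, which allows this remainder to be handled by one
application of dominated convergence, tails included. Linearizing in the
distribution function rather than in the quantile function is an old idea for
$L$-statistics \citep{Boos}. The closest use of it that we know is in
\citet[Lemma 2.4]{BK2}, where the integrated quantile process of one sample is
split in the same way into a linear term and a nonnegative remainder. The final
passage to the infimum is the standard argument of \citet{Shapiro}, a form of
which is also used by \citet{BLL}.

Section~\ref{s:model} fixes the notation. Section~\ref{s:clt} states the theorem
and compares its assumptions with the original ones. The complete proof is in
Section~\ref{s:app}.

\section{An alignment criterion for warped distributions}\label{s:model}

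We have $J\ge2$ independent samples. The $j$-th one, $X_{1,j},\dots,X_{n,j}$,
consists of independent copies of a variable $X_j$ with values in an open
interval $I_j=(c_j,d_j)$, possibly unbounded. Let $F_j$ be the distribution
function of $X_j$, let $Q_j=F_j^{-1}$ be its quantile function, and let
$Q_{n,j}$ be the empirical quantile function.

A deformation is a tuple $\varphi=(\varphi_1,\dots,\varphi_J)$ of strictly
increasing functions $\varphi_j:I_j\to\R$. The variable $\varphi_j(X_j)$ has
quantile function $\varphi_j\circ Q_j$. On the line, $W_2$ is the $L^2(0,1)$
distance between quantile functions. The barycenter of the warped laws therefore
has quantile function
\[
F_B^{-1}(\varphi)=\frac1J\sum_{j=1}^J\varphi_j\circ Q_j ,
\]
and their squared Wasserstein variation is
\begin{equation}\label{eq:U}
U(\varphi)=\frac1J\sum_{j=1}^J\int_0^1\big(\varphi_j\circ Q_j-F_B^{-1}(\varphi)\big)^2
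=\frac1{J^2}\sum_{j\ne k}\int_0^1(\varphi_k\circ Q_k-\varphi_j\circ Q_j)_+^2 .
\end{equation}
Here $x_+=\max(x,0)$, and sums over $j\neq k$ run over ordered pairs. The
empirical criterion $U_n(\varphi)$ is obtained by replacing each $Q_j$ with
$Q_{n,j}$. For a nonempty class $\G$ of deformations, the statistic of interest
is $\inf_\G U_n$.

\section{Limit distribution in the nonparametric model}\label{s:clt}

Let $\mathcal X$ be the vector space of tuples
$\varphi\in\prod_jC^1(I_j)$ for which
\[
\|\varphi\|=\sum_{j=1}^J\Big(\sup_{I_j}|\varphi_j'|+\E|\varphi_j(X_j)|\Big)
\]
is finite. We make two assumptions.
\begin{gather}
\text{Each $F_j$ is continuous, strictly increasing on $I_j$, and
$\E|X_j|^r<\infty$ for some $r>4$.}\tag{$\mathcal C1$}\label{C1}\\
\text{The class of deformations $\G$ is a compact subset of
$(\mathcal X,\|\cdot\|)$.}\tag{$\mathcal C2$}\label{C2}
\end{gather}
We write $dQ_j$ for the Stieltjes measure of $Q_j$ on $(0,1)$, so that
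$\int_0^1\psi\,dQ_j=\int_{I_j}\psi(F_j(x))\,dx$. Under \eqref{C1} it has no
atoms. Given independent Brownian bridges $B_1,\dots,B_J$, set
\begin{equation}\label{eq:S}
S(\varphi)=\sum_{j=1}^J\int_0^1h_j(\varphi)\,B_j\,dQ_j,\qquad
h_j(\varphi)=\frac2J\,(\varphi_j'\circ Q_j)\big(\varphi_j\circ Q_j-F_B^{-1}(\varphi)\big).
\end{equation}

\begin{theo}\label{th:main}
Under \eqref{C1} and \eqref{C2}, the set
$\Gamma=\{\varphi\in\G:U(\varphi)=\inf_\G U\}$ is nonempty and compact, $S$ is a
centered Gaussian process on $\G$ with continuous paths, and
\[
\sqrt n\Big(\inf_\G U_n-\inf_\G U\Big)\rightharpoonup\inf_{\varphi\in\Gamma}S(\varphi).
\]
\end{theo}

This contains Theorem 3.1 of \citet{BLL}, which is stated under their
assumptions $\mathcal A1$ to $\mathcal A6$. Their $\mathcal A2$ provides a
density $f_j$ that is continuous and positive on $I_j$, and their $\mathcal A5$
is our moment condition, so \eqref{C1} holds. Their $\mathcal A1$ makes the
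deformations strictly increasing. Their $\mathcal A4$ includes compactness for a
norm with $(\E|\varphi_j(X_j)|^{p_0})^{1/p_0}$, $p_0\ge2$, in place of
$\E|\varphi_j(X_j)|$. That norm dominates ours, so \eqref{C2} holds. Finally,
$dQ_j(t)=dt/f_j(Q_j(t))$ in their setting, and our limit is exactly theirs:
\[
\inf_{\varphi\in\Gamma}\frac2J\sum_{j=1}^J\int_0^1\varphi_j'\circ F_j^{-1}\,
\frac{B_j}{f_j\circ F_j^{-1}}\,\big(\varphi_j\circ F_j^{-1}-F_B^{-1}(\varphi)\big).
\]
The remaining hypotheses are not used. These are the condition on $f_j'$ in
$\mathcal A2$, the integrability condition $\mathcal A3$, the equicontinuity
clause of $\mathcal A4$, and the envelope condition $\mathcal A6$. The laws may
even be singular. When $\inf_\G U=0$ the limit vanishes. The finer limit obtained
in that case for parametric classes (Theorem 4.3 of the same paper) is a separate
result, which we do not discuss.

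The theorem comes from a one-sided expansion. Let $G_{n,j}$ be the empirical
distribution function of the uniform variables $F_j(X_{i,j})$, $1\le i\le n$, and
put
\[
\beta_{n,j}(t)=\sqrt n\,\big(t-G_{n,j}(t)\big),\qquad
S_n(\varphi)=\sum_{j=1}^J\int_0^1h_j(\varphi)\,\beta_{n,j}\,dQ_j .
\]

\begin{prop}\label{pr:exp}
Under \eqref{C1} and \eqref{C2}, there are random variables $\eta_n$ with
$\E\eta_n\to0$ such that, almost surely,
\[
0\le\sqrt n\,\big(U_n(\varphi)-U(\varphi)\big)-S_n(\varphi)\le\eta_n
\qquad\text{for all }\varphi\in\G .
\]
\end{prop}

\section{Appendix}\label{s:app}

Throughout, $C$ denotes a finite constant that depends only on $\G$ and the
$F_j$, and
\[
w(t)=\big(t(1-t)\big)^{1/4}.
\]
We first record what the moment assumption gives. By Markov's inequality,
$F_j(x)(1-F_j(x))\le\p(|X_j|\ge|x|)\le C(1+|x|)^{-r}$, and hence
$w(F_j(x))\le C(1+|x|)^{-r/4}$ with $r/4>1$. Also, for $\varphi\in\mathcal X$ and
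$x\in I_j$,
\[
|\varphi_j(x)|\le\E|\varphi_j(X_j)|+\sup|\varphi_j'|\;\E|x-X_j|\le C\|\varphi\|(1+|x|).
\]
Integrating the bound on $w\circ F_j$, and then taking $x=Q_j(t)$ in both bounds,
we get
\begin{equation}\label{eq:w}
\int_0^1w\,dQ_j<\infty,\qquad
|\varphi_j\circ Q_j|\le\frac{C\|\varphi\|}{w}\quad(\varphi\in\mathcal X).
\end{equation}
Since $1/w$ is square integrable and $Q_{n,j}$ is bounded, the linear maps
$\varphi\mapsto\varphi_j\circ Q_j$ and $\varphi\mapsto\varphi_j\circ Q_{n,j}$ are
continuous into $L^2(0,1)$. So $U$ and $U_n$ are finite and continuous on $\G$,
and $\Gamma$ is nonempty and compact. Since $\E\beta_{n,j}(t)^2=w(t)^4$, we also
have
\begin{equation}\label{eq:M}
M_n:=\sum_{j=1}^J\int_0^1\frac{|\beta_{n,j}|}{w}\,dQ_j
\qquad\text{satisfies}\qquad \E M_n\le\sum_{j=1}^J\int_0^1w\,dQ_j\le C .
\end{equation}

The only lemma concerns uniform samples. For $j\ne k$ and $s,t\in[0,1]$, define
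$R_n^{j,k}(s,t)$ by
\begin{equation}\label{eq:R}
\sqrt n\Big[\big(G_{n,j}(s)-G_{n,k}(t)\big)_+-(s-t)_+\Big]
=\one_{\{s>t\}}\big(\beta_{n,k}(t)-\beta_{n,j}(s)\big)+R_n^{j,k}(s,t).
\end{equation}

\begin{lem}\label{lem:R}
The function $R_n^{j,k}$ is nonnegative and vanishes on the boundary of
$[0,1]^2$. Under \eqref{C1},
\[
\E\iint_{(0,1)^2}R_n^{j,k}(s,t)\,dQ_j(s)\,dQ_k(t)\to0 .
\]
\end{lem}

\textsc{Proof.} Write $R=R_n^{j,k}(s,t)$. By its definition,
\[
R=\sqrt n\,\big(G_{n,j}(s)-G_{n,k}(t)\big)_+\ \text{ if }s\le t,\qquad
R=\sqrt n\,\big(G_{n,k}(t)-G_{n,j}(s)\big)_+\ \text{ if }s>t .
\]
In both cases the term with the plus sign is evaluated at the smaller of the two
points. Distribution functions are nondecreasing, so moving either point to the
other can only increase the expression. Hence
\begin{equation}\label{eq:key}
0\le R\le|\beta_{n,j}(\tau)-\beta_{n,k}(\tau)|\qquad\text{for $\tau=s$ and for $\tau=t$.}
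\end{equation}
The right-hand side is zero for $\tau\in\{0,1\}$, which proves the first
assertion. Taking expectations gives
\[
\E R\le2\min\big(w(s)^2,w(t)^2\big)\le2\,w(s)\,w(t),
\]
and this bound is $dQ_j\otimes dQ_k$-integrable by \eqref{eq:w}.

Now let $s\ne t$, and put $Z=\beta_{n,j}(s)-\beta_{n,k}(t)$ and
$d=\sqrt n\,|s-t|$. The two formulas for $R$ give $R\le(|Z|-d)_+\le Z^2/d$. As
$\E Z^2\le1$, we get $\E R\to0$. The diagonal is a null set because $dQ_k$ has no
atoms, and dominated convergence finishes the proof. \hfill$\Box$

\medskip
\textsc{Proof of Proposition \ref{pr:exp}.} For any two distribution functions
$H$ and $K$,
\begin{equation}\label{eq:cake}
\int_0^1\big(K^{-1}(t)-H^{-1}(t)\big)_+^2\,dt=2\iint_{u<v}\big(H(u)-K(v)\big)_+\,du\,dv .
\end{equation}
Indeed, each side is twice the volume of the set
\[
\{(t,u,v):H^{-1}(t)\le u<v<K^{-1}(t)\}=\{(t,u,v):u<v,\ K(v)<t\le H(u)\},
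\]
whose sections at fixed $t$ are triangles and whose sections at fixed $(u,v)$ are
intervals.

Fix $\varphi\in\G$. Let $g_j=\varphi_j\circ Q_j$, a continuous and strictly
increasing function on $(0,1)$, and let $H_j$ be the distribution function of
$\varphi_j(X_j)$. Thus $H_j$ is the inverse of $g_j$ on the range of $g_j$, and
equals $0$ or $1$ elsewhere. The warped sample has empirical distribution
function $G_{n,j}\circ H_j$. Apply \eqref{eq:cake} to each term of \eqref{eq:U}
and of its empirical version, subtract, and use \eqref{eq:R}. With $s=H_j(u)$ and
$t=H_k(v)$, this gives
\begin{equation}\label{eq:exact}
\sqrt n\,(U_n-U)(\varphi)=\frac2{J^2}\sum_{j\ne k}\iint_{u<v}
\Big[\one_{\{s>t\}}\big(\beta_{n,k}(t)-\beta_{n,j}(s)\big)+R_n^{j,k}(s,t)\Big]du\,dv .
\end{equation}
We evaluate the terms by the substitutions $u=g_j(s)$ and $v=g_k(t)$, noting that
\[
dg_j=(\varphi_j'\circ Q_j)\,dQ_j\le C\,dQ_j .
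\]

The term $\beta_{n,k}(t)$ is zero unless $0<t<1$, and then $v=g_k(t)$. For such a
$v$, the conditions $u<v$ and $s>t$ mean $g_j(t)<u<g_k(t)$. In the same way,
$\beta_{n,j}(s)$ is zero unless $0<s<1$, and then $u=g_j(s)$ and the two
conditions mean $g_j(s)<v<g_k(s)$. The linear terms of the pair $(j,k)$ therefore
integrate to
\[
\int_0^1(g_k-g_j)_+\,\beta_{n,k}\,dg_k-\int_0^1(g_k-g_j)_+\,\beta_{n,j}\,dg_j .
\]
Fubini's theorem applies here: by \eqref{eq:w}, the same integrals with $|\beta|$
in place of $\beta$ are at most $CM_n$, which is almost surely finite. Summing
over ordered pairs and using $x_+-(-x)_+=x$, we find that the linear terms
contribute to \eqref{eq:exact} the quantity
\[
\frac2{J^2}\sum_{j=1}^J\int_0^1\sum_{k=1}^J(g_j-g_k)\,\beta_{n,j}\,dg_j=S_n(\varphi).
\]

By Lemma~\ref{lem:R}, $R_n^{j,k}(s,t)$ is nonnegative, and it is zero unless both
$s$ and $t$ lie in $(0,1)$. Dropping the constraint $u<v$ and substituting, we
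see that the remaining part of \eqref{eq:exact} lies between $0$ and
\[
\eta_n:=C\sum_{j\ne k}\iint_{(0,1)^2}R_n^{j,k}\,dQ_j\,dQ_k .
\]
This bound does not depend on $\varphi$, and $\E\eta_n\to0$ by the lemma.
\hfill$\Box$

\medskip
\textsc{Proof of Theorem \ref{th:main}.} We first show that
$S_n\rightharpoonup S$ in the space $C(\G)$ of continuous functions with the
uniform norm. The function $h_j(\varphi)$ in \eqref{eq:S} is a product of two
factors that are linear in $\varphi$. By \eqref{eq:w} they are bounded by
$\|\varphi\|$ and $C\|\varphi\|/w$. Since $\G$ is bounded, for
$\varphi,\psi\in\G$ we have $|h_j(\varphi)|\le C/w$ and
$|h_j(\varphi)-h_j(\psi)|\le C\|\varphi-\psi\|/w$. Hence
\[
|S_n(\varphi)|\le CM_n,\qquad|S_n(\varphi)-S_n(\psi)|\le CM_n\|\varphi-\psi\| .
\]
By \eqref{eq:M}, Markov's inequality and the Arzel\`a--Ascoli theorem, $(S_n)$ is
tight in $C(\G)$. The same bounds hold with $B_j$ in place of $\beta_{n,j}$, so
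the centered Gaussian process $S$ is well defined and has Lipschitz paths.

Moreover, $S_n$ is $n^{-1/2}$ times a sum of $n$ independent copies of the
centered process $S_1$. By Minkowski's inequality,
$(\E S_1(\varphi)^2)^{1/2}\le C\sum_j\int w\,dQ_j<\infty$. The processes
$\beta_{1,j}$ are independent and have the covariance $\min(s,t)-st$ of a
Brownian bridge, so $S_1$ and $S$ have the same covariance by Fubini's theorem.
The central limit theorem in $\R^m$ gives convergence of the finite-dimensional
laws, and thus $S_n\rightharpoonup S$. By Proposition~\ref{pr:exp},
\[
Z_n:=\sqrt n\,(U_n-U)\rightharpoonup S\qquad\text{in }C(\G).
\]

It remains to take the infimum. For $z\in C(\G)$, let
\[
T_n(z)=\min_\G\big\{z+\sqrt n\,(U-\min_\G U)\big\},\qquad T(z)=\min_\Gamma z ,
\]
so that $\sqrt n\,(\inf_\G U_n-\inf_\G U)=T_n(Z_n)$. Clearly $T_n(z)\le T(z)$. If
$\varphi^n$ attains $T_n(z)$, then
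$\sqrt n\,(U(\varphi^n)-\min_\G U)\le2\|z\|_\infty$, so every cluster point of
$(\varphi^n)$ lies in $\Gamma$. By compactness,
$\liminf T_n(z)\ge\liminf z(\varphi^n)\ge T(z)$. Thus $T_n(z)\to T(z)$. Since
each $T_n$ is $1$-Lipschitz, $T_n(z_n)\to T(z)$ whenever $z_n\to z$. For
measurable maps with this property, the extended continuous mapping theorem
\citep[Theorem 4.27]{Kal} states that $Z_n\rightharpoonup S$ implies
$T_n(Z_n)\rightharpoonup T(S)$. This is the assertion of the theorem.
\hfill$\Box$

\begin{thebibliography}{99}

\bibitem[Agueh and Carlier(2011)]{AC}
Agueh, M. and Carlier, G. (2011). Barycenters in the Wasserstein space.
\emph{SIAM J. Math. Anal.} 43, 904--924.

\bibitem[Beare and Kaji(2025)]{BK1}
Beare, B. K. and Kaji, T. (2025). A necessary and sufficient condition for
convergence in distribution of the quantile process in $L^1(0,1)$.
arXiv:2502.01254.

\bibitem[Beare and Kaji(2026)]{BK2}
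Beare, B. K. and Kaji, T. (2026). The integrated quantile process under heavy
tails. arXiv:2612.17959.

\bibitem[Bobkov and Ledoux(2019)]{BL}
Bobkov, S. and Ledoux, M. (2019). One-dimensional empirical measures, order
statistics, and Kantorovich transport distances. \emph{Mem. Amer. Math. Soc.}
261, no.~1259.

\bibitem[Boos(1979)]{Boos}
Boos, D. D. (1979). A differential for $L$-statistics. \emph{Ann. Statist.} 7,
955--959.

\bibitem[Cs\"org\H{o} and Horv\'ath(1993)]{CH}
Cs\"org\H{o}, M. and Horv\'ath, L. (1993). \emph{Weighted Approximations in
Probability and Statistics}. Wiley.

\bibitem[del Barrio et al.(2025)]{Survey}
del Barrio, E., Gonz\'alez-Sanz, A., Loubes, J.-M. and Rodr\'iguez-V\'itores, D.
(2025). Distributional limit theory for optimal transport. arXiv:2505.19104.

\bibitem[del Barrio et al.(2019)]{BGLL}
del Barrio, E., Gordaliza, P., Lescornel, H. and Loubes, J.-M. (2019). Central
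limit theorem and bootstrap procedure for Wasserstein's variations with an
application to structural relationships between distributions.
\emph{J. Multivariate Anal.} 169, 341--362. arXiv:1611.04323.

\bibitem[del Barrio, Lescornel and Loubes(2015)]{BLL}
del Barrio, E., Lescornel, H. and Loubes, J.-M. (2015). A statistical analysis of
a deformation model with Wasserstein barycenters: estimation procedure and
goodness of fit test. arXiv:1508.06465.

\bibitem[Freitag and Munk(2005)]{FM}
Freitag, G. and Munk, A. (2005). On Hadamard differentiability in $k$-sample
semiparametric models, with applications to the assessment of structural
relationships. \emph{J. Multivariate Anal.} 94, 123--158.

\bibitem[Hundrieser et al.(2023)]{HMWM}
Hundrieser, S., Mordant, G., Weitkamp, C. A. and Munk, A. (2023). Empirical
optimal transport under estimated costs: distributional limits and statistical
applications. arXiv:2301.01287.

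\bibitem[Jourdain and Reygner(2013)]{JR}
Jourdain, B. and Reygner, J. (2013). Propagation of chaos for rank-based
interacting diffusions and long time behaviour of a scalar quasilinear parabolic
equation. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 1, 455--506.

\bibitem[Kallenberg(2002)]{Kal}
Kallenberg, O. (2002). \emph{Foundations of Modern Probability}, 2nd ed.
Springer.

\bibitem[Munk and Czado(1998)]{MC}
Munk, A. and Czado, C. (1998). Nonparametric validation of similar distributions
and assessment of goodness of fit. \emph{J. R. Stat. Soc. Ser. B} 60, 223--241.

\bibitem[Shapiro(1991)]{Shapiro}
Shapiro, A. (1991). Asymptotic analysis of stochastic programs.
\emph{Ann. Oper. Res.} 30, 169--186.

\end{thebibliography}
\end{document}
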